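# Solvable Lattice Models with Any Number of Blocks and the Askey–Wilson Algebra

Claude

*Autonomous unpublished manuscript*

## Abstract

Three block interaction round the face (IRF) models obey the Birman–Murakami–Wenzl (BMW) algebra, provided that Gepner's ansatz for their weights solves the Yang–Baxter equation. For any number of blocks, under an explicit nondegeneracy condition on the conformal dimensions, we determine when the ansatz is a solution and find the algebra. The ansatz is a solution if and only if the crossing parameters form an arithmetic progression and one Askey–Wilson relation holds. The algebra therefore has two parameters for every number of blocks. In a unitary theory, solvability is decided by the fusing matrix of a single four point function. The main step is a proof that a linear current conservation law implies the Yang–Baxter equation. We treat the fused $SU(2)$ models as an example and give a five block theory in which the ansatz fails.

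## 1. Introduction

Two dimensional lattice models whose weights satisfy the Yang–Baxter equation (YBE) can be solved exactly [1], and their braid limits give knot invariants. Gepner [2] proposed to go in the opposite direction. He conjectured a trigonometric solution built from the braiding of a primary field $h$ of a rational conformal field theory. The number $n$ of fields in $h\times h$ is called the number of blocks.

Assuming this conjecture, Belavin and Gepner [3] obtained the BMW algebra [4] for $n=3$. Four blocks were studied in [5,6], where an algebra with three parameters was proposed. For five blocks, ref. [7] found nineteen further relations in the $SU(2)$ model. It also conjectured that the BMW relations other than the skein relation hold for all $n$, and noted that the order of the blocks has to be found model by model. These works take the YBE as an input or check it in examples.

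When a quantum affine algebra acts, Jimbo reduced the YBE to a linear equation [8], which is solved by the tensor product graph method [9]. Fendley [10] derived the corresponding linear equation in a braided tensor category from a conserved current, and left open whether it implies integrability. More recently, Sanatani, Shiraishi and Ishii [11] proved that the cubic Reshetikhin condition on a spin chain Hamiltonian guarantees the existence of an $R$ matrix. They expand about the regular point, whereas we expand about the braid limit.

Our aim is to treat all $n$ without assuming the YBE. We take $h$ real, with no repeated field in $h\times h$, and prove the following.

1. A conserved current implies the YBE under a simple spectral condition (Theorem 1). This answers Fendley's question for such $h$ in all unitary theories, whenever the current determines the weights.
2. In a unitary theory, the ansatz solves the YBE exactly when one $n\times n$ matrix is tridiagonal. The order of the blocks is then fixed by the first nontrivial block (Theorem 2).
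3. The ansatz solves the YBE exactly when its crossing parameters are in arithmetic progression and an Askey–Wilson relation holds (Theorem 3). This is the main result.
4. Crossing symmetry and the relations conjectured in [7] follow (Theorem 4). In a unitary theory the algebra on three strands has dimension at most $n^2(n^2+11)/12$ (Theorem 5).

Items 2–4 assume the nondegeneracy condition (7) below.

The Askey–Wilson algebra is due to Zhedanov [12]. Crampé, Poulain d'Andecy, Vinet and Zaimi [13] combined it with the braid relation to describe the centralizer of $U_q(sl_2)$. Related braid representations are known as spin Leonard pairs [14]. What is new here is that the YBE forces this structure, and is equivalent to it, in an arbitrary theory.

## 2. Interaction round the face models with $n$ blocks

We use only the Moore–Seiberg data of the theory [15]. These form a semisimple ribbon category whose simple objects are the primary fields. Unitarity is assumed only where stated. Let $h=\bar h$ be a primary field with

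$$h\times h=\sum_{a=0}^{n-1}\psi_a,\qquad \psi_0=1,\tag{1}$$

where $n\ge2$ and the $\psi_a$ are distinct.

Let $\mathcal A_N=\mathrm{End}(h^{\otimes N})$. It acts on the rows of admissible heights of the IRF model, and the action is faithful already on the rows beginning with the unit field. An identity among face operators is therefore the same as an identity in $\mathcal A_N$.

The algebra $\mathcal A_2$ is commutative and is spanned by the projectors $P^a$ on the $\psi_a$. For $Y\in\mathcal A_2$, we write $Y_i$ for $Y$ acting on strands $i,i+1$. The braiding and the crossing parameters $\zeta_0,\dots,\zeta_{n-2}$ are given by

$$G=\sum_a\lambda_aP^a,\qquad \lambda_a=\epsilon_ae^{i\pi(\Delta_a-2\Delta_h)},\qquad w_a=\frac{\lambda_{a+1}}{\lambda_a}=-e^{2i\zeta_a}.\tag{2}$$

Here $\Delta_a$ is the dimension of $\psi_a$ and $\epsilon_a=\pm1$. If the signs alternate, as assumed in [3], then $\zeta_a=\pi(\Delta_{a+1}-\Delta_a)/2$. We allow any signs.

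The ansatz of [2] is

$$X(u)=\sum_af_a(u)P^a,\qquad f_a(u)=\frac{\prod_{r<a}\sin(\zeta_r-u)\prod_{r\ge a}\sin(\zeta_r+u)}{\prod_r\sin\zeta_r}.\tag{3}$$

With $x=e^{2iu}$, it is proportional to

$$R(x)=\frac{\lambda_0X(u)}{f_0(u)}=\sum_ar_a(x)P^a,\qquad r_a(x)=\lambda_0\prod_{j<a}\frac{w_j+x}{1+w_jx}.\tag{4}$$

We have $R(0)=G$, and the YBE reads

$$R_1(x)R_2(xy)R_1(y)=R_2(y)R_1(xy)R_2(x).\tag{5}$$

The first correction to the braid limit is

$$K=G^{-1}R'(0)=\sum_a\kappa_aP^a,\qquad \kappa_a=\sum_{j<a}(w_j^{-1}-w_j)=2i\sum_{j<a}\sin2\zeta_j.\tag{6}$$

We call the model *nondegenerate* if

$$\text{(a) }\ \sin(\zeta_a+\zeta_b)\ne0\ \text{ for all }a,b,\qquad\quad \text{(b) }\ \kappa_a\ne0\ \text{ for }1\le a\le n-1.\tag{7}$$

Condition (7a), which includes $a=b$, says that $w_aw_b\neq1$. Equivalently, the $f_a$ have no common zero. Both conditions hold, for example, if $0<\zeta_a<\pi/2$ for all $a$.

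We need some standard identities. Naturality of the braiding gives

$$G_1G_2Y_1=Y_2G_1G_2,\qquad G_2G_1Y_2=Y_1G_2G_1.\tag{8}$$

It follows that conjugation by $D=G_1G_2G_1$ exchanges $Y_1$ and $Y_2$, and that

$$G_1Y_2G_1^{-1}=G_2^{-1}Y_1G_2,\qquad G_1^{-1}Y_2G_1=G_2Y_1G_2^{-1}.\tag{9}$$

Let $\cup:1\to h\otimes h$ and $\cap:h\otimes h\to1$ be the duality maps. Then $E=\cup\cap=\delta P^0$, where $\delta=\pm d_h\neq0$ and $d$ denotes quantum dimension.

The space $V=\mathrm{Hom}(h,h^{\otimes3})$ consists of the conformal blocks of $\langle hhhh\rangle$. It contains $\xi=1\otimes\cup$ and $\xi'=\cup\otimes1$, which obey

$$G_1G_2\,\xi'=\xi,\qquad G_2G_1\,\xi=\xi'.\tag{10}$$

The maps $Y\mapsto Y_1\xi$ and $Y\mapsto Y_2\xi'$ merely bend one leg, so they are bijections from $\mathcal A_2$ to $V$. Hence $\xi_a=P_1^a\xi$ and $\xi_a'=P_2^a\xi'$ are two bases of $V$. The change of basis between them is the $n\times n$ fusing matrix $F$. We have $\xi_0=\xi'/\delta$ and $E_2\xi_b=\pm(d_{\psi_b}/d_h)\sum_a\xi_a$. In particular, no entry of $E_2$ in the basis $\xi_a$ vanishes.

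The rotation of a face by a quarter turn is $\rho(Y)=(1\otimes1\otimes\cap)(1\otimes Y\otimes1)(\cup\otimes1\otimes1)$. It satisfies

$$\rho(Y)_1\,\xi=Y_2\,\xi'.\tag{11}$$

Thus $\rho(1)=E$ and $\rho(G)=G^{-1}$. Since $D\xi=\lambda_0\xi'$ and $D\xi'=\lambda_0\xi$, applying $D$ to (11) shows that $\rho^2=1$.

The operator $L^c=\rho(P^c)$ describes the exchange of $\psi_c$ between two strands. The product $P_1^aL_2^cP_1^b$ contains a morphism $\psi_b\to\psi_a\otimes\psi_c$, so

$$P_1^aL_2^cP_1^b=0\quad\text{unless }\psi_b\text{ occurs in }\psi_a\times\psi_c.\tag{12}$$

Define the graph $\Gamma_c$ on the vertices $0,\dots,n-1$ by joining $a\ne b$ whenever $P_1^aL_2^cP_1^b\ne0$. Call an element $\sum_a\ell_aP^a$ *separating* if $\ell_a\ne\ell_0$ for all $a\neq0$. In that case $E$ is a polynomial in it. Condition (7b) says that $K$ is separating.

**Lemma 1.** *In a unitary theory, $P_1^aL_2^cP_1^b$ vanishes in $\mathcal A_3$ if and only if it vanishes on $V$. If moreover $\Gamma_c$ is connected, then $L^c$ is separating.*

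The proof is in Appendix A.

## 3. The Yang–Baxter equation

We first let $R(x)=\sum_ar_a(x)P^a$ be any power series with $R(0)=G$. We say that $L\in\mathcal A_2$ is *conserved* if

$$R_1(y)\,\big(L_2+y\,G_1L_2G_1^{-1}\big)=\big(y\,L_2+G_1L_2G_1^{-1}\big)\,R_1(y).\tag{13}$$

Placing (13) between $P_1^a$ and $P_1^b$ turns it into

$$\frac{r_a(y)}{r_b(y)}=\frac{\lambda_a+y\lambda_b}{\lambda_b+y\lambda_a}\qquad\text{whenever }P_1^aL_2P_1^b\ne0.\tag{14}$$

For $L=L^c$ this is, up to conventions, Fendley's condition for a conserved current of type $\psi_c$ [10].

**Theorem 1.** *(i) If $R$ obeys the YBE, then $G^{-1}R'(0)$ is conserved. (ii) If some separating $L$ is conserved, then $R$ obeys the YBE.*

Part (i) is the familiar first order expansion. Part (ii) follows Jimbo's idea [8] that the two sides of the YBE intertwine the same operators. There is no affine algebra here, and a fourth strand takes its place.

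*Proof.* (i) Put $K=G^{-1}R'(0)$. The coefficient of $x$ in (5) is

$$(G_1K_1G_2+y\,G_1G_2K_2)\,R_1(y)=R_2(y)\,(y\,G_1K_1G_2+G_1G_2K_2).$$

Multiply on the left by $(G_1G_2)^{-1}$ and use (8) and (9). This gives (13) with $L=K$.

(ii) In $\mathcal A_4$ define

$$J_3=L_3,\qquad J_2=G_2L_3G_2^{-1}=G_3^{-1}L_2G_3,\qquad J_1=G_1J_2G_1^{-1},$$

and let $J(z_1,z_2,z_3)=\sum_iz_iJ_i$. The operator $R_1$ commutes with $J_3$. Conjugating this statement by $G_1G_2$ shows that $R_2$ commutes with $J_1$.

Now use (13) twice, once conjugated by $G_3^{-1}$ and once on the strands $2,3,4$. We obtain

$$\begin{aligned}R_1(z_1/z_2)\,J(z_1,z_2,z_3)&=J(z_2,z_1,z_3)\,R_1(z_1/z_2),\\ R_2(z_2/z_3)\,J(z_1,z_2,z_3)&=J(z_1,z_3,z_2)\,R_2(z_2/z_3).\end{aligned}\tag{15}$$

Let $U$ and $U'$ be the left and right sides of (5). By (15), conjugation by either one takes $J(xy,x,1)$ to $J(1,x,xy)$. Therefore $M(x,y)=U'^{-1}U$ commutes with $L_3+xJ_2+xyJ_1$. The braid relation gives $M(0,0)=1$.

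Suppose that $M\ne1$, and let $N(x,y)$ be the nonzero homogeneous part of $M-1$ of lowest degree. It has coefficients in $\mathcal A_3$ and commutes with $L_3$. Since $L$ is separating, $N$ commutes with $E_3$. Hence

$$NE_3=\delta^{-1}E_3NE_3=Y_1E_3,$$

where $Y(x,y)\in\mathcal A_2$ is $\delta^{-1}$ times $N$ with its third strand closed. Composing with the cup on strands $3,4$ and straightening it gives $N=Y_1$.

Conjugation by $D$ takes $M(x,y)$ to $M(y,x)^{-1}$. In lowest degree this says that $Y(x,y)_2=-Y(y,x)_1$. Apply both sides to $\xi$. The left side gives a multiple of $\xi$, and $Y\mapsto Y_1\xi$ is injective. So $N$ is a multiple of the identity.

Finally, $R_1$ and $R_2$ are conjugate, so $M$ has determinant one on $V$. Hence $N$ has trace zero on $V$, and $N=0$. This contradiction proves the YBE. ∎

Combining this with Lemma 1 gives the following.

**Corollary.** *In a unitary theory, suppose that $\Gamma_c$ is connected and that the weights obey (14) on its edges. Then they obey the YBE.*

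Connectedness is just the requirement that (14) fix the weights up to a common factor.

From now on $R$ is the ansatz (4).

**Theorem 2.** *A nondegenerate model obeys the YBE if and only if*

$$P_1^aK_2P_1^b=0\qquad\text{for }|a-b|\ge2.\tag{16}$$

*In that case the $\kappa_a$ are distinct, and $K=c_0+c_1L^1$ with constants $c_0$ and $c_1\ne0$. If the theory is unitary, each of the following is also equivalent to the YBE:*

*(α) the matrix $F\,\mathrm{diag}(\kappa_a)F^{-1}$, which represents $K_2$ in the basis $\xi_a$, is tridiagonal;*

*(β) the graph $\Gamma_1$ is the chain $0-1-\cdots-(n-1)$.*

*Proof.* By (7a), no zero $-w_i$ of a factor in (4) coincides with a pole $-1/w_j$. So $r_a/r_b$ is a rational function of degree exactly $|a-b|$. The equality in (14) therefore fails for $|a-b|\ge2$, and by (4) it holds for $|a-b|\le1$. Thus (16) says precisely that $K$ is conserved. Since $K$ is separating, Theorem 1 gives the first claim.

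Clearly (16) implies (α). Assume (α). If an entry of $K_2$ adjacent to the diagonal vanished, every polynomial in $K_2$ would be block triangular. This is impossible, because $E_2$ is such a polynomial and has no zero entries.

A tridiagonal matrix with nonzero entries next to the diagonal has one dimensional eigenspaces. Hence the $\kappa_a$ are distinct.

Next, $K_2\xi'=\delta K_2\xi_0=c_0\delta\,\xi_0+c_1\xi_1$ with $c_1\neq0$. By (11) this means $\rho(K)=c_0E+c_1P^1$, that is, $K=c_0+c_1L^1$.

In a unitary theory, Lemma 1 now gives (β). The Corollary shows that (β) implies the YBE. ∎

This settles the ordering question of [7]. Once $\psi_1$ is chosen, $\psi_a$ must be the unique block at distance $a$ from the unit field in $\Gamma_1$. By (12), $\psi_{a+1}$ then occurs in $\psi_a\times\psi_1$, which is the rule observed there for quantum group models.

When all $\zeta_a$ lie in $(0,\pi/2)$, the YBE is equivalent to the single relation

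$$[K_1,K_2]=G_1^{-1}K_2G_1-G_1K_2G_1^{-1}.\tag{17}$$

Indeed, the $(a,b)$ component of (17) is $(\kappa_a-\kappa_b+\lambda_a/\lambda_b-\lambda_b/\lambda_a)P_1^aK_2P_1^b=0$. The coefficient vanishes for $|a-b|\le1$. It is nonzero otherwise, because $|\sin\sum2\zeta_j|<\sum\sin2\zeta_j$ for a sum of two or more terms. So (17) is equivalent to (16).

## 4. The $n$ block algebra

Our purpose now is to find what replaces the BMW algebra for $n$ blocks. We write

$$A=K_1,\qquad B=K_2,\qquad C=G_1BG_1^{-1}=G_2^{-1}AG_2.$$

**Theorem 3.** *A nondegenerate model with $n\ge3$ blocks obeys the YBE if and only if both of the following hold.*

*(i) For some $\eta$,*

$$\zeta_a\equiv\zeta_0+a\eta\pmod\pi,\qquad 0\le a\le n-2.\tag{18}$$

*(ii) With $p=e^{2i\eta}$ and $\gamma=w_0+p/w_0$, the element*

$$Z=p\,AB-BA+(1+p)\,C-\gamma\,(A+B)\tag{19}$$

*commutes with all $P_1^a$ and $P_2^a$.*

Conjugation by $G_1G_2$ permutes $A\to B\to C\to A$ and fixes $Z$. So (19) also holds with $A,B,C$ permuted cyclically. For $p\ne1$, shifting and rescaling the generators turns these three equations into the Askey–Wilson relations with three equal central terms.

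*Proof.* For any $p$ and $\gamma$, and for $a\ne b$, the two expressions for $C$ give

$$P_1^aZP_1^b=z_{ab}\,P_1^aBP_1^b,\qquad P_2^bZP_2^a=z_{ab}\,P_2^bAP_2^a,\tag{20}$$

where

$$z_{ab}=(1+p)\lambda_a/\lambda_b+p\kappa_a-\kappa_b-\gamma.$$

*Necessity.* Assume the YBE. In the basis $\xi_a$ of $V$, the operator $A$ is diagonal, and $B$ is tridiagonal with nonzero entries next to the diagonal. Conjugating by $D$, the same holds in the basis $\xi'_a$ with $A$ and $B$ exchanged. Such a pair is called a Leonard pair.

Nomura and Terwilliger [16] proved that any operator which is tridiagonal in both bases of a Leonard pair is a linear combination of $1,A,B,AB,BA$. The two expressions for $C$ show that it is such an operator. So on $V$,

$$C=\alpha AB+\alpha'BA+\gamma'B+\gamma''A+\gamma'''.$$

Compare the entries $(a+1,a)$ and $(a,a+1)$, and divide by those of $B$:

$$w_a=\alpha\kappa_{a+1}+\alpha'\kappa_a+\gamma',\qquad w_a^{-1}=\alpha\kappa_a+\alpha'\kappa_{a+1}+\gamma'.\tag{21}$$

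Since $\kappa_{a+1}-\kappa_a=w_a^{-1}-w_a\ne0$, the difference of these equations gives $\alpha'=1+\alpha$. Subtracting the second equation at $a$ from the first at $a+1$ gives

$$w_{a+1}-w_a^{-1}=\alpha(\kappa_{a+2}-\kappa_a)=\alpha\,\frac{(w_a+w_{a+1})(1-w_aw_{a+1})}{w_aw_{a+1}}.$$

By (7a) we may cancel $1-w_aw_{a+1}$, which leaves $(1+\alpha)w_{a+1}=-\alpha w_a$. Hence $\alpha\neq0,-1$, and $w_{a+1}/w_a$ equals the constant $p=-\alpha/(1+\alpha)$. This is (18).

Multiplied by $1+p$, equations (21) say that $z_{ab}=0$ for $|a-b|=1$, with $\gamma=(1+p)\gamma'$. The case $a=0$ gives $\gamma=w_0+p/w_0$. For $|a-b|\ge2$, the right sides in (20) vanish in $\mathcal A_3$, by (16) and its conjugate under $D$. This proves (ii).

*Sufficiency.* Assume (i) and (ii). Extend $w_a=w_0p^a$ and the recursion $\kappa_{a+1}-\kappa_a=w_a^{-1}-w_a$ to all integers. Then

$$(1-p)\kappa_a+\gamma=w_a+p/w_a,\qquad \kappa_{a+m}-\kappa_a=(1+p+\dots+p^{m-1})(w_{a+m-1}^{-1}-w_a).\tag{22}$$

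By (7b), the geometric sum is nonzero for $1\le m\le n-1$. In particular $p\ne-1$. By (7a), the numbers $\kappa_0,\dots,\kappa_{n-1}$ are then distinct.

Suppose that $P_1^aBP_1^b\ne0$ with $|a-b|\ge2$. Then $z_{ab}=0$. The same component of $DZD^{-1}=Z$ gives $z_{ba}=0$. These two equations are symmetric in $a,b$, so we may take $a>b$. Put $w=\lambda_a/\lambda_b$. The combinations $z_{ab}-z_{ba}$, $pz_{ab}+z_{ba}$ and $z_{ab}+pz_{ba}$, together with (22), give

$$\kappa_a-\kappa_b=w^{-1}-w,\qquad pw+\frac1w=w_a+\frac p{w_a},\qquad w+\frac pw=w_b+\frac p{w_b}.$$

The second equation has the roots $w=w_{a-1}$ and $w=1/w_a$. By the first equation, these give $\kappa_b=\kappa_{a-1}$ and $\kappa_b=\kappa_{a+1}$ respectively. Distinctness leaves only $a=n-1$ and $w=1/w_{n-1}$. In the same way, the third equation leaves only $b=0$ and $w=1/w_{-1}$.

It follows that $p^n=1$, $\kappa_n=0$ and $w_0w_1\cdots w_{n-1}=1$. If $p=1$ we would have $\kappa_n=n\kappa_1\ne0$. So $p\neq 1$, and the nonvanishing of the geometric sums makes $p$ a primitive $n$th root of unity.

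Squaring the product gives $w_0^{2n}=1$. Hence $w_0^2p^j=1$ for some $j$ with $0\le j\le n-1\le2(n-2)$. Write $j=j_1+j_2$ with $0\le j_1,j_2\le n-2$. Then $w_{j_1}w_{j_2}=1$, contradicting (7a). So (16) holds, and Theorem 2 gives the YBE. ∎

Thus the $n-1$ crossing parameters reduce to two. For four blocks, the three parameters of [6] obey $\zeta_0+\zeta_2\equiv2\zeta_1$ in every nondegenerate solvable model.

We turn to crossing symmetry, which is an assumption in [6]. Define

$$\beta=\prod_{r=0}^{n-2}\frac{\sin(\zeta_0+\zeta_r)}{\sin\zeta_r},\qquad l=i^{\,n-1}\exp i\Big(\frac{n-1}2\zeta_0+\sum_{r=0}^{n-2}\zeta_r\Big).\tag{23}$$

**Theorem 4.** *If a nondegenerate model obeys the YBE, there is a sign $\sigma$ such that*

$$\rho(X(u))=\sigma X(\zeta_0-u),\qquad \delta=\sigma\beta,\qquad (l\lambda_0)^2=\sigma.\tag{24}$$

*The operators $\hat G=G/(l\lambda_0)$ and $\hat E=X(\zeta_0)$ obey*

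$$\begin{gathered}\hat E_i^2=\beta\hat E_i,\qquad \hat E_i\hat E_{i\pm1}\hat E_i=\hat E_i,\qquad \hat G_i\hat E_i=l^{-1}\hat E_i,\\ \hat G_{i\pm1}\hat G_i\hat E_{i\pm1}=\hat E_i\hat G_{i\pm1}\hat G_i=\hat E_i\hat E_{i\pm1},\qquad \hat E_i\hat G_{i\pm1}\hat E_i=l\hat E_i.\end{gathered}\tag{25}$$

The form of (25) is standard in ribbon categories. The content of the theorem is that the constants are those of (23), as conjectured in [7].

*Proof.* We have $X(\zeta_0)=\beta P^0$, and $\beta\neq0$ by (7a). Apply (5) with $y=e^{2i\zeta_0}$ to $\xi'$. It shows that $X_1(u)X_2(u+\zeta_0)\xi'$ is a multiple of $\xi$. By (11), $X(u)\rho(X(u+\zeta_0))$ is a scalar. So is $X(u)X(-u)$. Hence

$$\rho(X(u+\zeta_0))=\sigma(x)\,X(-u)$$

for a rational function $\sigma(x)$.

Both $X(u+\zeta_0)$ and $X(-u)$ equal $e^{-i(n-1)u}$ times an operator valued polynomial in $x$, and by (7a) neither polynomial vanishes anywhere. So $\sigma(x)$ has no zeros or poles and is constant. From $\rho^2=1$ we get $\sigma^2=1$. This proves the first equation in (24).

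At $u=0$ that equation gives $E=\sigma\hat E$, and so $\delta=\sigma\beta$. Its leading term as $u\to i\infty$ is

$$(-1)^{n-1}e^{-i\sum\zeta_r}\lambda_0^{-1}\rho(G)=\sigma\,e^{i(n-1)\zeta_0+i\sum\zeta_r}\lambda_0\,G^{-1},$$

which is the third equation in (24).

Duality and (10) give $E_iE_{i\pm1}E_i=E_i$ and $G_{i\pm1}G_iE_{i\pm1}=E_iE_{i\pm1}$. These imply $E_iG_{i\pm1}E_i=\lambda_0^{-1}E_i$. Using (8) and rescaling by (24), we obtain (25). ∎

For $n=3$, the eigenvalues of $\hat G$ are $l^{-1}$, $e^{-i\zeta_1}$ and $-e^{i\zeta_1}$. They give the skein relation $\hat G-\hat G^{-1}=-2i\sin\zeta_1\,(1-\hat E)$, and we recover the result of [3].

For general $n$, the relations are strong enough to determine all the irreducible representations on three strands. Let $\mathcal B\subset\mathcal A_3$ be generated by the $P_1^a$ and $P_2^a$.

**Theorem 5.** *Let a nondegenerate model with $n\ge3$ obey the YBE. In an irreducible representation of $\mathcal B$, the blocks that occur form an interval, and each occurs once. The representation is determined by this interval and by $\zeta_0,\eta$. In a unitary theory,*

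$$\dim\mathcal B\le \frac{n^2(n^2+11)}{12}.\tag{26}$$

The proof is in Appendix B. For $n=3$ the bound is $15$, the dimension of the BMW algebra on three strands. For $n=4$ and $n=5$ it is $36$ and $75$.

## 5. The fused $SU(2)$ models and other examples

Solvability can often be read from the fusion rules and the modular matrix $S$ alone.

**Proposition.** *Suppose that $\psi_b$ does not occur in $\psi_a\times\psi_1$ for $|a-b|\ge2$. Suppose also that there is a primary field $\chi$ such that $\chi\times\bar\chi$ contains no $\psi_c$ with $c\ge2$, and $S_{\chi\psi_a}/S_{1\psi_a}\ne S_{\chi1}/S_{11}$ for $a\ne0$. Then the ansatz (4) obeys the YBE.*

*Proof.* A loop labelled $\chi$ around two strands is the operator $L=\sum_a(S_{\chi\psi_a}/S_{1\psi_a})P^a$, which is separating. The loop passes twice between the strands. Fusing these two segments expresses $L$ as a combination of the $L^c$ with $\psi_c$ in $\chi\times\bar\chi$. So $L$ is a combination of $1$ and $L^1$. It is conserved by (12) and (14), and Theorem 1 applies. ∎

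**The fused $SU(2)$ models.** Take $SU(2)_k$ with $h$ of isospin $j$, where $0<2j<k$. Then $n-1=\min(2j,k-2j)$, the field $\psi_a$ has isospin $a$, and

$$\zeta_a=\frac{(a+1)\pi}{k+2}.$$

For $\chi$ of isospin $1/2$, the ratio of modular matrices is $2\cos\frac{(2a+1)\pi}{k+2}$, so the Proposition applies. This reproduces the known solvability of these models [17] without using their explicit weights.

Here $\gamma=-(1+p)$, and (19) is the relation of [13]. All the $\zeta_a$ lie in $(0,\pi/2)$. So the single relation (17) implies the nineteen five block relations of [7], and their analogues for every $n$.

**The $SU(2r)$ models.** Take $SU(2r)_k$ with $k\ge2$, and let $h$ be the antisymmetric tensor of rank $r$. Then $n=r+1$, and $\psi_a$ has highest weight $(1^a,0^{2r-2a},(-1)^a)$. The difference of two such weights is a weight of the adjoint $\psi_1$ only if $|a-b|\le1$.

Let $\chi$ be the fundamental field, so that $\chi\times\bar\chi=1+\psi_1$. Its ratio at $\psi_a$ differs from the value at $\psi_0$ by

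$$2\cos\frac{(2r+1)\pi}{k+2r}-2\cos\frac{(2r+1-2a)\pi}{k+2r}\ne0\qquad(1\le a\le r).$$

So these models are solvable at all levels $k\ge2$. They have $\zeta_a=\pi(r-a)/(k+2r)$. They therefore realize (19) with $\zeta_0=-r\eta$, whereas $SU(2)$ has $\zeta_0=\eta$.

**The $G_2$ models.** For $(G_2)_k$ write $\zeta_a=\pi m_a/(3k+12)$. The four block model $h=\mathbf 7$ of [6], in the order $\mathbf1,\mathbf{14},\mathbf{27},\mathbf7$, has $m=(6,1,-4)$. This agrees with (18).

Now take $h=\mathbf{14}$. The symmetric blocks $\mathbf1,\mathbf{27},\mathbf{77}'$ have dimensions $0,7,15$ in units of $2/(3k+12)$. The antisymmetric blocks $\mathbf{14},\mathbf{77}$ have dimensions $6,12$. The four orders with alternating signs give

$$m=(6,1,5,3),\quad(6,9,-3,-5),\quad(12,-5,-1,9),\quad(12,3,-9,1).$$

In each list no two entries sum to zero and all partial sums are positive, so (7) holds for large $k$. None of the lists is an arithmetic progression.

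Hence for all large $k$ the ansatz violates the YBE in each of these orders, and the conjecture of [2] does not hold for every field. This fits the known fact that the adjoint representation of $G_2$ does not extend to the Yangian [18].

## 6. Discussion

We have found, for any number of blocks, a necessary and sufficient condition for a nondegenerate ansatz to be solvable. The resulting algebra consists of the BMW relations without the skein relation, the characteristic equation of the braiding, and the Askey–Wilson relation (19). Like the BMW algebra, it has two parameters.

Some nondegeneracy is needed in Theorem 3. In $SU(2)_k\times SU(2)_{k'}$ with $k,k'\ge2$, take $h=(\frac12,\frac12)$ and the order $(0,0),(1,0),(1,1),(0,1)$. Then $\zeta_2=-\zeta_0$, and (4) is a product of two Temperley–Lieb solutions. The YBE holds although (18) fails. Theorem 1 still applies to degenerate models, but we have not classified them.

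Three questions remain open. The first is to treat complex $h$ and repeated fields in $h\times h$. The second is to determine which triples $(n,\zeta_0,\eta)$ occur in conformal field theory. The third is to find the relations on four or more strands that would be needed to evaluate the associated knot invariants.

## Appendix A. Proof of Lemma 1

The positivity used here is a case of the Schur product theorem for planar algebras [19]. We give a direct argument.

In a unitary theory we may take $\cap=\nu\cup^\dagger$, where $\nu=\pm1$ is the Frobenius–Schur indicator of $h$. Write $P^c=\iota\iota^\dagger$ with $\iota:\psi_c\to h\otimes h$, and put

$$\tau=(1\otimes\iota^\dagger)(\cup\otimes1):h\to h\otimes\psi_c,\qquad \tilde\tau=(1\otimes\cap)(\iota\otimes1):\psi_c\otimes h\to h.$$

Then $L^c=(1\otimes\tilde\tau)(\tau\otimes1)$. With $T=(P^a\otimes1)(1\otimes\tau)P^b$, this gives

$$P_1^aL_2^cP_1^b=(1\otimes1\otimes\tilde\tau)(T\otimes1).\tag{27}$$

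We also have

$$\cap(1\otimes\tilde\tau)=(\cap\otimes\cap)(1\otimes\iota\otimes1)=\nu\cap(\tau^\dagger\otimes1),$$

and $\xi^\dagger Y_1\xi=\mathrm{tr}\,Y/d_h$, where $\mathrm{tr}$ is the quantum trace. Therefore

$$\xi_a^\dagger L_2^c\,\xi_b=\frac{\nu}{d_h}\,\mathrm{tr}\big((1\otimes\tau^\dagger)T\big)=\frac{\nu}{d_h}\,\mathrm{tr}(T^\dagger T).\tag{28}$$

If this matrix element vanishes, then $T=0$, and (27) vanishes in $\mathcal A_3$. The converse is trivial. This proves the first claim.

The $\xi_a$ are orthogonal. By (28), the matrix of $\nu(L_2^c+L_2^{c\dagger})$ in the normalized basis is nonnegative. It is irreducible when $\Gamma_c$ is connected, and it has the positive eigenvector $\xi=\sum_a\xi_a$. By the Perron–Frobenius theorem, the eigenvalue of $\xi$ is simple.

Write $L^c=\sum_a\ell_aP^a$. The eigenvalues of this matrix are $2\nu\,\mathrm{Re}\,\ell_a$, and $\xi$ belongs to $a=0$. So $\ell_a\ne\ell_0$ for $a\ne0$. ∎

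## Appendix B. Proof of Theorem 5

Since the $\kappa_a$ are distinct, $A$ and $B$ generate $\mathcal B$. Let $W$ be an irreducible representation. The set of $a$ with $P_1^aW\neq0$ is an interval $[s,t]$, since by (16) a gap would give an invariant subspace. Conjugation by $D$ shows that the $P_2^a$ give the same interval. If $s=t$, then $A=B=\kappa_s$ and $W$ is one dimensional. Assume $s<t$.

Choose an eigenvector $v\in P_2^sW$ of $P_2^sAP_2^s$, with eigenvalue $\mu$. Then $(A-\mu)v\in P_2^{s+1}W$. Using (9), we find

$$Bv=\kappa_sv,\qquad G_1^{\pm1}BG_1^{\mp1}v=\mu v+w_s^{\mp1}(A-\mu)v.\tag{29}$$

The element $Z$ is a scalar on $W$. Equation (19) and one of its cyclic permutations read

$$BA=pAB+(1+p)C-\gamma(A+B)-Z,$$
$$p\,CA=AC-(1+p)B+\gamma(C+A)+Z.$$

As in the split decomposition of a Leonard pair, let $W_j$ be the span of $v,Av,\dots,A^jv$. We claim that $BW_j\subset W_j$ and $CW_j\subset W_{j+1}$. For $j=0$ this is (29), and the last two equations give the induction step.

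Hence $W=\mathbb C[A]v$. The vectors $P_1^av$, with $s\le a\le t$, therefore form a basis of $W$. In this basis $B$ is tridiagonal, and (29) becomes

$$\begin{aligned}B_{a,a-1}+B_{aa}+B_{a,a+1}&=\kappa_s,\\ w_{a-1}^{\pm1}B_{a,a-1}+B_{aa}+w_a^{\mp1}B_{a,a+1}&=\mu+w_s^{\mp1}(\kappa_a-\mu).\end{aligned}\tag{30}$$

Entries with an index outside $[s,t]$ are absent. For $a=t$, subtracting the first equation from the other two gives

$$(w_{t-1}^{\pm1}-1)B_{t,t-1}-(w_s^{\mp1}-1)(\kappa_t-\mu)=\kappa_t-\kappa_s.$$

These are two linear equations for $B_{t,t-1}$ and $\kappa_t-\mu$. Up to sign, their determinant is $(w_{t-1}-1)(w_s-1)(1-w_s^{-1}w_{t-1}^{-1})$, which is nonzero by (7a). So $\mu$ is determined.

For each $a$, (30) is then a Vandermonde system with nodes $w_{a-1},1,w_a^{-1}$, omitting the node of an absent entry. The nodes are distinct by (7a). Hence $B$ is determined, and so is $W$.

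In a unitary theory, $\mathcal B$ is closed under the adjoint and hence semisimple. Its irreducible representations occur in the spaces $\mathrm{Hom}(\phi,h^{\otimes3})$ with $\phi$ primary. The projector $P_1^0$ factors through $h$, so it vanishes on these spaces unless $\phi=h$. The space $V$ is irreducible, by the proof of Theorem 2. So $V$ is the only irreducible representation containing the block $0$.

There are $n-m$ intervals of length $m$ in $\{1,\dots,n-1\}$. Therefore

$$\dim\mathcal B\le n^2+\sum_{m=1}^{n-1}(n-m)m^2=\frac{n^2(n^2+11)}{12}.\qquad∎$$

*Remark.* The classification by intervals used only (7), (8), (16) and the centrality of (19). It therefore applies to the abstract Askey–Wilson braid algebra of [13], where $w_a=-q^{2a+2}$, over the algebraic closure of $\mathbb C(q)$. That algebra is a finitely generated module over the polynomials in $Z$ [13]. If it had positive rank, every value of $Z$ would occur in some finite dimensional irreducible representation. There are only finitely many such representations, so the algebra is finite dimensional. This was left as an open question in [13].
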